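\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bR}{\mathbb{R}} \newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}} \newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}} \newcommand{\bH}{\mathbb{H}}
\newcommand{\mO}{\mathcal{O}} \newcommand{\mF}{\mathcal{F}}
\DeclareMathOperator{\gon}{gon} \DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{On the gonality of real algebraic curves and pencils of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14H51, 14P25, 14M15, 57R20}
\keywords{Real curve, gonality, Brill--Noether bound, rational normal curve, Klein quadric}

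\begin{abstract}
A complex curve of genus $g$ has a pencil of degree at most $\lfloor (g+3)/2\rfloor$. Over the real numbers this can fail, even for curves with real points, and it has been an open problem to decide in which genera it does. We solve the problem for even $g$: the bound holds for all real curves with a real point if and only if $g+2$ is a power of $2$. We also show that it fails whenever $g\equiv 3 \pmod 4$ and $g+1$ is not a power of $2$. The curves are obtained from sets of imaginary chords of a rational normal curve that have no real transversal. These sets are built by lifting along a double cover, and the case of genus $4$ parallels the correspondence between lines of $\bP^3$ and binary quartic forms of Kaipa, Patanker and Pradhan. In the other direction, the index theorem gives an upper bound for the real gonality, which our examples attain in infinitely many genera.
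\end{abstract}
\maketitle

\section{Introduction}\label{intro}

A \emph{real curve} is a smooth, projective, geometrically connected curve $C$ over $\bR$. Its \emph{gonality} $\gon(C)$ is the least degree of a nonconstant morphism $C\to\bP^1$ defined over $\bR$. Over $\bC$, every curve of genus $g$ has such a morphism of degree at most
\[ b(g)=\lfloor (g+3)/2\rfloor, \]
and the general curve has none of smaller degree \cite[Ch.~V]{ACGH}. For $g\ge2$, let $\gamma(g)$ be the largest gonality of a real curve of genus $g$ that has a real point. Then $b(g)\le\gamma(g)\le g+1$. This paper is about the following question.

\begin{prob}\label{mainproblem}
For which $g$ is $\gamma(g)=b(g)$, and how large can $\gamma(g)$ be?
\end{prob}

When $g=2a-2$, a general complex curve has exactly
\begin{equation}\label{eq:catalan}
\frac{(2a-2)!}{a!\,(a-1)!}
\end{equation}
pencils of degree $a=b(g)$. This number is odd precisely when $a$ is a power of $2$, and in that case complex conjugation must fix one of the pencils. Our main result is that there is no other reason for a real pencil to exist.

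\begin{theorem*}
For even $g$, we have $\gamma(g)=b(g)$ if and only if $g+2$ is a power of $2$.
\end{theorem*}

Precise statements, and our results in odd genus, are in \S\ref{results}.

\subsection{Approaches to Problem \ref{mainproblem}}
The first case is $g=4$. The two pencils of degree $3$ come from the rulings of the quadric containing the canonical curve, and these rulings can be conjugate; see Gross and Harris \cite{GH}. Chaudhary \cite{Ch} studied the Brill--Noether theorem over $\bR$ and showed that the bound also fails for $g=8$. Coppens and Huisman \cite{CH} studied real pencils with prescribed behaviour on the real locus.

For odd $a\ge3$, Eremenko and Gabrielov \cite{EG} found real polynomials that are not the Wronskian of any real pencil of degree $a$. Through cuspidal curves this gives $\gamma(g)>b(g)$ for $g\equiv0\pmod 4$, so we do not claim that inequality as new. We know of no earlier example with $g\not\equiv0\pmod4$. The first even genus left open was $g=10$.

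As for upper bounds, Ballico \cite{Ba} states that $\gamma(g)\le b(g)+3$. We have not been able to check the proof and we do not use the statement. It has no bearing on Theorems \ref{thm_even} and \ref{thm_odd}. If it is correct, then Theorem \ref{thm_upper} is an improvement only in the genera where it gives at most $b(g)+2$. These include all the genera in which we apply it to compute $\gamma(g)$.

\subsection{Outline of our approach to Problem \ref{mainproblem}}
Kaipa, Patanker and Pradhan \cite{KPP} attach to a line of $\bP^3$ a binary quartic form $f$, which is linear in the Pl\"ucker coordinates and records the tangents of the twisted cubic met by the line. The Klein quadric then becomes the double cover $z_5^2=I(f)$, where $I$ is the apolar invariant. So the two lines lying over $f$ are defined over the ground field exactly when $I(f)$ is a square.

A line of $\bP^3$ is a pencil of binary cubics. Their result therefore decides whether the two pencils of degree $3$ on a rational curve with four cusps are defined over the ground field. This is the case $g=4$ of our problem.

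We work with pencils of every degree. As in \cite{KPP}, incidence conditions along a curve are packaged into one binary form, and in degree $3$ the outcome can also be read off from a quantity that is not a square. We use chords of the rational normal curve in place of tangents, and we repeat the construction along the double cover $t\mapsto t^2$. There are two steps.
\begin{enumerate}
\item[Step 1:] Reduce the problem to finding imaginary chords of a rational normal curve with no real transversal of codimension $2$.
\item[Step 2:] Lift such a set of chords from degree $a'$ to degree $2a'$ or $2a'+1$, and move it into general position so that it can be lifted again.
\end{enumerate}

The degeneration in Step 1 goes back to Castelnuovo; see \cite{GrH}. The splitting into even and odd parts in Step 2 is close in spirit to Milgram's construction of nonsingular bilinear maps \cite{Mi}. Our upper bound adapts the integrality argument of Atiyah and Hirzebruch \cite{AH} and Mayer \cite{Ma} for complex projective spaces. A related use of that argument, in quantum tomography, is in \cite{HMW}.

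\subsection{Statement of results}\label{results}
Let $\alpha(n)$ be the number of ones in the binary expansion of $n$.

\begin{thm}\label{thm_even}
Let $g\ge2$ be even.
\begin{enumerate}
\item If $g+2$ is a power of $2$, then $\gamma(g)=b(g)$.
\item Otherwise, for each $s$ with $1\le s\le g+1$, there is a real curve $C$ of genus $g$ such that $C(\bR)$ has $s$ components and $\gon(C)>b(g)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm_odd}
Suppose that $g\equiv3\pmod 4$ and that $g+1$ is not a power of $2$. Then there is a real curve $C$ of genus $g$ such that $C(\bR)$ is a single circle and $\gon(C)>b(g)$.
\end{thm}

\begin{thm}\label{thm_upper}
If $2e-2\alpha(e)>g$, then $\gamma(g)\le e$. In particular,
\[ \gamma(g)\le \tfrac g2+\log_2(g+1)+1 .\]
\end{thm}

The bounds meet in infinitely many genera.

\begin{cor}\label{cor_exact}
The values of $\gamma(g)$ in Table \ref{table:1} hold.
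\end{cor}

\begin{table}[h]
\begin{tabular}{c|c|c|c}
$g$ & range & $b(g)$ & $\gamma(g)$\\ \hline
$2^{j+1}-2$ & $j\ge1$ & $2^j$ & $2^j$\\
$2^{j+1}-3$ & $j\ge2$ & $2^j$ & $2^j$\\
$2^{j+1}-4$ & $j\ge2$ & $2^j-1$ & $2^j$\\
$2^{j+1}-5$ & $j\ge3$ & $2^j-1$ & $2^j$\\
$2^{i+1}+2^{j+1}-5$ & $i>j\ge2$ & $2^i+2^j-1$ & $2^i+2^j$
\end{tabular}
\medskip
\caption{The maximal gonality of real curves with a real point}\label{table:1}
\end{table}

We do not settle all of Problem \ref{mainproblem}. We do not decide whether $\gamma(g)=b(g)$ when $g+1\ge8$ is a power of $2$, or when $g\equiv1\pmod4$ and $g+3$ is not a power of $2$. We also do not decide whether $\gamma(g)-b(g)$ is bounded.

In \S\ref{setup} we set up pencils and chords. Steps 1 and 2 are carried out in \S\ref{reduction} and \S\ref{chords}. Theorems \ref{thm_even} and \ref{thm_odd} are proved in \S\ref{lower}, and Theorem \ref{thm_upper} in \S\ref{upper}. Appendix \ref{appendix} treats curves without real points and gives an application to non-orientable surfaces.

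\section{Geometric setup}\label{setup}

We write binary forms of degree $a$ as polynomials in $t$ of degree at most $a$. A \emph{pencil of degree $a$} is a two-dimensional space $K=\langle u,v\rangle$ of such polynomials. Its Pl\"ucker coordinates are $p_{ij}=u_iv_j-u_jv_i$, where $u_i,v_i$ are the coefficients of $u,v$. Put
\begin{equation}\label{eq:B}
B_K(z,w)=u(z)v(w)-u(w)v(z)=\sum_{i<j}p_{ij}\,(z^iw^j-z^jw^i).
\end{equation}
This is a nonzero polynomial, determined by $K$ up to a scalar.

The annihilator of $K$ is a subspace of codimension $2$ in $\bP^a$. It meets the chord joining the points $z\neq w$ of the rational normal curve if and only if $B_K(z,w)=0$. The restriction of $B_K(z,w)/(w-z)$ to the diagonal is the Wronskian of $K$, which for $a=3$ is the quartic form used in \cite{KPP}. We shall restrict to the antidiagonal instead:
\[ A_K(t)=B_K(t,-t). \]
This is an odd polynomial of degree at most $2a-1$. It vanishes identically if and only if $u/v$ is a function of $t^2$.

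Let $\bH$ be the upper half plane. A point $z\in\bH$ gives a real line of $\bP^a$, the \emph{imaginary chord} joining $z$ and $\bar z$. For a finite set $Z\subset\bH$ and a nonconstant real rational function $f$, put
\[ \delta_Z(f)=\#\{z\in Z: f(z)\ne f(\bar z)\}=\#\{z\in Z: f(z)\notin\bR\cup\{\infty\}\}. \]

\begin{definition}
Let $k\in\{1,2\}$. The set $Z$ \emph{blocks degree $a$ with weight $k$} if
\[ \deg f+k\,\delta_Z(f)>a \]
for every nonconstant real rational function $f$.
\end{definition}

Blocking with weight $1$ implies blocking with weight $2$. The weaker property has a geometric meaning.

\begin{lem}\label{lem_open}
The set $Z$ blocks degree $a$ with weight $2$ if and only if no real pencil $K$ of degree $a$ satisfies $B_K(z,\bar z)=0$ for all $z\in Z$. This property is preserved by small displacements of the points of $Z$.
\end{lem}

\begin{proof}
Write a real pencil as $K=hK_0$, where $h$ is a real polynomial and $K_0=\langle u_0,v_0\rangle$ with $u_0,v_0$ coprime. Put $f=u_0/v_0$. Then $K$ is a pencil of degree $a$ if and only if $\deg f+\deg h\le a$. Moreover
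\begin{equation}\label{eq:norm}
B_K(z,\bar z)=|h(z)|^2\,B_{K_0}(z,\bar z),
\end{equation}
and the last factor vanishes if and only if $f(z)=f(\bar z)$.

Hence $B_K(z,\bar z)=0$ for all $z\in Z$ if and only if $h$ vanishes at the $\delta_Z(f)$ points where $f(z)\ne f(\bar z)$. The least degree of a nonzero real $h$ with this property is $2\delta_Z(f)$. This proves the first assertion. The second follows because the real Grassmannian of pencils is compact.
\end{proof}

The case $a=3$ shows the role of the Klein quadric. With $e_1=z+w$ and $e_2=zw$,
\[ \frac{B_K(z,w)}{w-z}=p_{01}+p_{02}e_1+p_{03}(e_1^2-e_2)+p_{12}e_2+p_{13}e_1e_2+p_{23}e_2^2 .\]
Take $Z=\{i,2i,3i,\zeta\}$ with $\operatorname{Re}\zeta\ne0$. The first three chords give $p_{01}=p_{23}=0$ and $p_{03}=p_{12}$. The fourth gives $p_{02}+p_{12}e_1+p_{13}e_2=0$, where now $e_1=\zeta+\bar\zeta$ and $e_2=|\zeta|^2$. The Klein relation $p_{01}p_{23}-p_{02}p_{13}+p_{03}p_{12}=0$ becomes
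\[ (2p_{12}+e_1p_{13})^2=-4(\operatorname{Im}\zeta)^2\,p_{13}^2 .\]
This is the counterpart of $z_5^2=I(f)$. The coefficient on the right is not a square in $\bR$, so the four chords have no real transversal.

\section{Reduction to chords of the rational normal curve}\label{reduction}

Let $\tilde C$ be a real curve. Let $Z$ be a finite, possibly empty, set of non-real points of $\tilde C$, no two of which are conjugate. Let $C_Z$ be the nodal curve over $\bR$ obtained by gluing $z$ to $\bar z$ for each $z\in Z$. Its nodes are isolated real points. Assume that its arithmetic genus $g$ is at least $2$, so that it is stable. For a nonconstant real function $f$ on $\tilde C$, let $\delta_Z(f)$ again count the $z\in Z$ with $f(z)\ne f(\bar z)$.

We use the deformation theory of stable curves \cite[\S1]{DM}. Embed $C_Z$ tricanonically in a real projective space. The Hilbert scheme is smooth at $C_Z$. It has real local coordinates that include one parameter $\tau_z$ for each node, and near that node the universal curve is
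\[ x^2+y^2=\tau_z .\]
So $C_Z$ is a limit of smooth real curves for which the signs of the $\tau_z$ are prescribed arbitrarily. Near a node, such a curve has one small oval if $\tau_z>0$ and no real point if $\tau_z<0$.

\begin{lem}\label{lem_limit}
Let $C_n$ be smooth real curves converging to $C_Z$, with $\gon(C_n)\le a$ for all $n$. Then there is a nonconstant real function $f$ on $\tilde C$ with
\[ \deg f+\delta_Z(f)\le a .\]
If every $\tau_z$ is negative on every $C_n$, then $f$ can be chosen with $\deg f+2\delta_Z(f)\le a$.
\end{lem}

\begin{proof}
After passing to a subsequence, each $C_n$ has a real line bundle $L_n$ of one fixed degree $d\le a$ with $h^0(L_n)\ge2$. Fix $m$ so large that $\ell=\deg\mO_{C_n}(m)-d\ge g$. By Riemann--Roch, $L_n^{-1}(m)$ has a nonzero real section. Thus $L_n\cong\mO_{C_n}(m)(-D_n)$ for a real effective divisor $D_n$ of degree $\ell$.

The Hilbert scheme of $\ell$ points of the ambient space is projective. So we may assume that $D_n$ converges to a real subscheme $D\subset C_Z$ of length $\ell$. Let $\mF=\mathcal I_{D}(m)$, where $\mathcal I_D\subset\mO_{C_Z}$ is the ideal of $D$. These twisted ideal sheaves form a flat family. Hence $\chi(\mF)=d+1-g$, and $h^0(\mF)\ge2$ by semicontinuity. Choose independent real sections $u,v$ of $\mF$ and put $f=u/v$. This is a nonconstant real function on $\tilde C$.

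Let $S$ be the set of nodes at which $\mF$ is not locally free. As $\mF$ is torsion-free of rank one, it is the direct image of a line bundle $\mF'$ on the partial normalization of $C_Z$ at $S$ (see \cite{OS}). Comparing Euler characteristics gives $\deg\mF'=d-|S|$. Let $E$ be the divisor of common zeros of the pull-backs of $u,v$ to $\tilde C$, regarded as sections of the pull-back of $\mF'$. Then $E$ is real and
\[ \deg f=d-|S|-\deg E .\]
If the node at $z$ is not in $S$ and $z$ is not in the support of $E$, then $f$ is a morphism near that node, so $f(z)=f(\bar z)$. Therefore
\[ \delta_Z(f)\le |S|+\tfrac12\deg E .\]
This gives the first inequality. It also gives the second, provided that $S$ is empty.

Suppose that all $\tau_z$ are negative. Near a node, $C_n$ has no real points, so the part of $D_n$ there consists of conjugate pairs. Hence $D$ has even length at each node. Over $\bC$, the completed local ring of a node is $\bC[[\xi,\eta]]/(\xi\eta)$. Its non-principal ideals of finite colength are the ideals $(\xi^i,\eta^j)$ with $i,j\ge1$, of colength $i+j-1$. Conjugation exchanges the two branches, so such an ideal is real only if $i=j$, and then its colength is odd. Thus $\mathcal I_D$ is principal at every node, and $S$ is empty.
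\end{proof}

\begin{prop}\label{prop_smooth}
Let $Z\subset\bH$ have $g\ge2$ points.
\begin{enumerate}
\item Suppose that $Z$ blocks degree $a$ with weight $1$. Then for each $1\le s\le g+1$ there is a real curve of genus $g$, with $s$ real components, whose gonality exceeds $a$.
\item Suppose that $Z$ blocks degree $a$ with weight $2$. Then there is such a curve with $s=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\tilde C=\bP^1$. Choose smooth real curves $C_n\to C_Z$ with $\tau_z>0$ at a fixed set of $s-1$ nodes and $\tau_z<0$ at the others. For large $n$, the real locus of $C_n$ consists of one circle near $\bP^1(\bR)$ and $s-1$ small ovals. If infinitely many $C_n$ had gonality at most $a$, Lemma \ref{lem_limit} would contradict the hypothesis on $Z$.
\end{proof}

\section{Imaginary chords without a real transversal}\label{chords}

\subsection{Chords in general position}
Call $Z\subset\bH$ \emph{general} if, for every $n\ge1$, each real rational function $f$ of degree $n$ satisfies $f(z)=f(\bar z)$ for at most $2n-2$ points $z\in Z$. For a general set,
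\begin{equation}\label{eq:general}
\delta_Z(f)\ge |Z|-2\deg f+2 .
\end{equation}

\begin{lem}\label{lem_dense}
The general sets of $g$ points are dense in $\bH^g$.
\end{lem}

\begin{proof}
Fix $n$ with $m=2n-1\le g$. The complex pencils $K$ of degree $n$ form a variety of dimension $2n-2$. For each of them, $B_K=0$ is a curve in $\bC^2$. So the tuples $(z_1,w_1,\dots,z_m,w_m)$ such that some $K$ satisfies $B_K(z_j,w_j)=0$ for all $j$ form a constructible set of dimension at most
\[ (2n-2)+m=2m-1 .\]
A nonzero polynomial $P$ vanishes on this set. The function $P(z_1,\bar z_1,\dots,z_m,\bar z_m)$ is real-analytic and not identically zero, so its zero set in $\bH^m$ is closed and nowhere dense. There are only finitely many choices of $n$ and of $m$ points among the $g$.
\end{proof}

\begin{lem}\label{lem_weight}
Let $Z$ be general.
\begin{enumerate}
\item If $|Z|\ge2a-1$, then $Z$ blocks degree $a$ with weight $1$.
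\item If $|Z|=2a-2$ and $Z$ blocks degree $a$ with weight $2$, then it does so with weight $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\deg f+\delta\le a$, where $\delta=\delta_Z(f)$. By \eqref{eq:general},
\[ \delta\ \ge\ |Z|-2(a-\delta)+2,\qquad\text{that is,}\qquad \delta\le 2a-2-|Z| .\]
In case (1) this is impossible. In case (2) it forces $\delta=0$. Then $\deg f+2\delta\le a$, contrary to the hypothesis.
\end{proof}

\subsection{Lifting along a double cover}
For $z\in\bH$, let $\sqrt z$ be the square root in the open first quadrant.

\begin{lem}\label{lem_lift}
Suppose that $Z'$ blocks degree $a'$ with weight $1$, and let $a\in\{2a',2a'+1\}$. Then the set
\[ Z=\{i,2i,\dots,ai\}\cup\{\sqrt z: z\in Z'\}, \]
which has $a+|Z'|$ points, blocks degree $a$ with weight $2$.
\end{lem}

\begin{proof}
Let $f=u/v$ be a real function of degree $n$ with $1\le n\le a$, where $u,v$ are coprime. Put $K=\langle u,v\rangle$.

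Suppose first that $A_K\neq0$. It is an odd polynomial of degree at most $2n-1$, so it has at most $n-1$ zeros on the positive imaginary axis. For real $y$, we have $f(iy)=f(-iy)$ if and only if $A_K(iy)=0$. Hence $\delta_Z(f)\ge a-n+1$, and so $n+2\delta_Z(f)>a$.

Now suppose that $A_K=0$. Then $f(t)=\phi(t^2)$ for a real function $\phi$ of degree $n/2$. Since $f(\sqrt z)=\phi(z)$, we have $\delta_Z(f)\ge\delta_{Z'}(\phi)$. Therefore
\[ n+2\delta_Z(f)\ \ge\ 2\bigl(\deg\phi+\delta_{Z'}(\phi)\bigr)\ \ge\ 2a'+2\ >\ a. \qedhere\]
\end{proof}

The lemma takes a set of weight $1$ and returns one of weight $2$. To apply it repeatedly, we restore weight $1$ by moving the points into general position.

\begin{prop}\label{prop_main}
If $a$ is not a power of $2$, then some set of $2a-2$ points blocks degree $a$ with weight $1$.
\end{prop}

\begin{proof}
We use induction on $a$. We first find a set $Z$ of $2a-2$ points that blocks degree $a$ with weight $2$.

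Suppose that $a=2a'+1$, where $a'\ge1$. Let $Z'$ be a general set of $2a'-1$ points. By Lemma \ref{lem_weight}(1), it blocks degree $a'$ with weight $1$. Lemma \ref{lem_lift} gives a set $Z$ with $a+2a'-1=2a-2$ points.

Suppose that $a=2a'$. Then $a'$ is not a power of $2$. By induction, some $Z'$ with $2a'-2$ points blocks degree $a'$ with weight $1$. Lemma \ref{lem_lift} gives a set $Z$ with $a+2a'-2=2a-2$ points.

In both cases, Lemmas \ref{lem_open} and \ref{lem_dense} allow us to displace $Z$ to a general set that still blocks degree $a$ with weight $2$. By Lemma \ref{lem_weight}(2), the displaced set blocks degree $a$ with weight $1$.
\end{proof}

\section{Real curves of large gonality}\label{lower}

A general set of $g$ points blocks degree $\lfloor (g+1)/2\rfloor=b(g)-1$ with weight $1$, by Lemma \ref{lem_weight}(1). So Proposition \ref{prop_smooth} recovers the inequality $\gamma(g)\ge b(g)$.

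\subsection*{Proof of Theorem \ref{thm_even}}
Write $g=2a-2$. Then $b(g)=a$, and $g+2$ is a power of $2$ if and only if $a$ is. Part (2) follows from Propositions \ref{prop_main} and \ref{prop_smooth}(1).

Part (1) is the familiar parity argument. Let $a$ be a power of $2$, and let $C$ be a real curve of genus $g$ with a real point. There is a dense Zariski open set of complex curves on which the number of line bundles of degree $a$ with $h^0\ge2$ equals \eqref{eq:catalan}; see \cite[Ch.~V]{ACGH}. The Hilbert scheme is smooth at the real point $C$. Hence $C$ is a limit of real curves $C_n$ in this open set, and $C_n(\bR)\neq\emptyset$ for large $n$.

The $2$-adic valuation of \eqref{eq:catalan} is $\alpha(a)-1=0$. So conjugation fixes the class of one of these line bundles on $C_n$. Since $C_n$ has a real point, that class contains a line bundle defined over $\bR$. Thus $\gon(C_n)\le a$. Lemma \ref{lem_limit}, with $Z$ empty, gives $\gon(C)\le a$. \qed

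\subsection*{Proof of Theorem \ref{thm_odd}}
Put $a'=(g+1)/4$ and $a=2a'+1$. Then $g=2a-3$, $b(g)=a$, and $a'$ is not a power of $2$. By Proposition \ref{prop_main}, some set of $2a'-2$ points blocks degree $a'$ with weight $1$. Lemma \ref{lem_lift} gives a set of $a+2a'-2=g$ points that blocks degree $a$ with weight $2$. Now apply Proposition \ref{prop_smooth}(2). \qed

\section{An upper bound for the real gonality}\label{upper}

In this section $C$ is a real curve of genus $g\ge2$ with a real point. Let $M=C(\bC)$, let $\sigma$ be complex conjugation, and let $\Sigma=M/\sigma$. Fix $e\ge1$ and put
\[ X=\Sym^eM,\qquad Y=(\Sym^{2e}M)^\sigma .\]
Then $X$ is a compact complex manifold of dimension $e$, and $Y$ is a smooth real manifold of dimension $2e$. The norm $h\mapsto|h|^2$ in \eqref{eq:norm} has a global counterpart, the smooth map
\[ N:X\to Y,\qquad N(D)=D+\sigma D .\]

\subsection{The differential of the norm}

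\begin{lem}\label{lem_split}
If $\gon(C)>e$, then there is a real vector bundle $\nu$ of rank $g$ on $X$ with
\[ TX\oplus\nu\ \cong\ N^*TY\oplus\bR^g .\]
\end{lem}

\begin{proof}
The tangent space $T_DX$ is the space $H^0(\mO(D)/\mO)$ of principal parts with poles bounded by $D$. The connecting map $\partial:T_DX\to H^1(M,\mO)$ is the differential of the Abel--Jacobi map \cite[Ch.~IV]{ACGH}. Conjugation acts on functions by $(\sigma f)(p)=\overline{f(\sigma p)}$, and hence on principal parts and on $H^1(M,\mO)$. In these terms $dN(v)=v+\sigma v$.

Let $H^-\cong\bR^g$ be the $(-1)$-eigenspace of $\sigma$ on $H^1(M,\mO)$. Consider the map of real vector bundles
\[ TX\to N^*TY\oplus H^-,\qquad v\mapsto(v+\sigma v,\ \partial v-\sigma\partial v).\]
Let $v$ be in its kernel. Applying $\partial$ to $v+\sigma v=0$ gives $\partial v+\sigma\partial v=0$, and hence $\partial v=0$. So $v$ is the principal part of a meromorphic function $f$ of degree at most $e$.

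The function $f+\sigma f$ has no poles, so it is a real constant $c$. Then $i(f-c/2)$ is fixed by $\sigma$ and has degree at most $e$. As $\gon(C)>e$, it is constant, and $v=0$. The bundle map is therefore injective, and we take $\nu$ to be its cokernel.
\end{proof}

\subsection{Characteristic classes}
The map $N$ factors through $\Sym^e\Sigma$. The surface $\Sigma$ has nonempty boundary and Euler characteristic $1-g$, so it is homotopy equivalent to a wedge of $g$ circles. By \cite{Ong}, $\Sym^e\Sigma$ has the homotopy type of the $e$-skeleton of the torus $(S^1)^g$. Its integral cohomology is thus torsion-free and generated in degree one. Let $R_+\subset H^*(X;\bQ)$ be the image of its rational cohomology in positive degrees.

Fix $p\in M$, and let $\xi\in H^2(X;\bZ)$ be the class of the divisor $X_p=\{D:D\ge p\}$. Let $\theta$ be the pull-back of the theta class from the Jacobian. The rational Chern classes of $X$ are polynomials in $\xi$ and $\theta$ \cite{Mac}.

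\begin{lem}\label{lem_weights}
If $r\in R_+$ and $w\in\bQ[\xi,\theta]$, then $\int_Xrw=0$.
\end{lem}

\begin{proof}
Write $H^1(M;\bQ)=\Lambda^+\oplus\Lambda^-$ for the eigenspaces of $\sigma$. Both are isotropic for the cup product, because $\sigma$ reverses orientation. Also $\Lambda^+=H^1(\Sigma;\bQ)$. Let $\varphi$ act by $2$ on $\Lambda^+$, by $1/2$ on $\Lambda^-$, and trivially on $H^0$ and $H^2$. This is a ring automorphism of $H^*(M;\bQ)$. It induces an automorphism of
\[ H^*(X;\bQ)=H^*(M^e;\bQ)^{S_e} \]
that preserves $\int_X$.

For $c\in H^*(M;\bQ)$, let $\hat c$ be the sum of its pull-backs from the $e$ factors. Then $\xi=\widehat{[p]}$. Also $\theta=\sum_j\hat a_j\hat b_j$ for a symplectic basis, which we may choose with $a_j\in\Lambda^+$ and $b_j\in\Lambda^-$. So $\varphi$ fixes $\xi$ and $\theta$. On the other hand, $R_+$ is spanned by products of classes $\hat a$ with $a\in\Lambda^+$. So $\varphi$ multiplies its part of degree $k$ by $2^k$. For $r$ of degree $k>0$ we get $\int_X rw=2^k\int_X rw$.
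\end{proof}

\begin{lem}\label{lem_hilb}
For every rational number $n$,
\[ \int_Xe^{n\xi}\,\mathrm{Td}(X)=\frac{(n-g+1)(n-g+2)\cdots(n-g+e)}{e!}. \]
\end{lem}

\begin{proof}
Both sides are polynomials in $n$, so we may take $n$ to be a large integer. The left side is then $\chi(X,\mO(nX_p))$. The pull-back of $\mO(nX_p)$ to $M^e$ is the external tensor power of $\mO(np)$. Taking $S_e$-invariants in the K\"unneth formula, we see that the higher cohomology vanishes and that $H^0$ is $\Sym^eH^0(M,\mO(np))$. Finally, $h^0(\mO(np))=n-g+1$.
\end{proof}

We need the following integrality theorem \cite{Ma}. It is the index formula for the Dirac operator twisted by a half-spinor bundle.

\begin{thm}[Mayer]\label{thm_mayer}
Let $X$ be a closed oriented manifold of even dimension. Let $V$ be an oriented real vector bundle of rank $2v$ on $X$, with formal Pontryagin class $\prod_{j=1}^v(1+y_j^2)$ and Euler class $\prod_jy_j$. If $d\in H^2(X;\bZ)$ reduces to $w_2(X)+w_2(V)$, then
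\[ 2^{v-1}\int_Xe^{d/2}\Bigl(\prod_j\cosh\frac{y_j}2+\prod_j\sinh\frac{y_j}2\Bigr)\hat A(X)\in\bZ .\]
\end{thm}

\subsection*{Proof of Theorem \ref{thm_upper}}
Put $v=e-\alpha(e)$, which is the $2$-adic valuation of $e!$. Suppose that $g<2v$ and $\gon(C)>e$. Let $\nu$ be as in Lemma \ref{lem_split}, let $\lambda=\det(N^*TY)$, and put
\[ V=\nu\oplus\lambda\oplus\bR^{2v-1-g},\qquad W=TX\oplus V\cong N^*TY\oplus\lambda\oplus\bR^{2v-1}. \]

The bundle $V$ has rank $2v$. It is orientable, because $w_1(\nu)=w_1(\lambda)$. It has a nowhere vanishing section on the double cover that trivializes $\lambda$, so its rational Euler class is zero. The product of hyperbolic sines in Theorem \ref{thm_mayer} is a multiple of the Euler class, and so it drops out.

The bundle $W$ is pulled back from $\Sym^e\Sigma$. Hence its rational Pontryagin classes of positive degree lie in $R_+$. Also, $w_2(W)=w_2(X)+w_2(V)$ is the reduction of an integral class $c$ whose rational image lies in $R_+$. We apply Theorem \ref{thm_mayer} with
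\[ d=c+2z,\qquad z=c_1(X)+\xi .\]

Let $x_1,\dots,x_e$ be the Chern roots of $X$. The class $\prod\cosh(y_j/2)$ is multiplicative under direct sums, and its value on $W$ lies in $1+R_+$. Hence
\[ e^{d/2}\prod_j\cosh\frac{y_j}2\cdot\hat A(X)
=(1+r)\,e^{z}\prod_k\frac{x_k/2}{\sinh(x_k/2)\cosh(x_k/2)}
=(1+r)\,e^z\prod_k\frac{x_k}{\sinh x_k} \]
for some $r\in R_+$. By Lemma \ref{lem_weights}, $r$ contributes nothing to the integral.

Halving $z$ and all the $x_k$ divides the integral by $2^e$. Since $\mathrm{Td}(X)=e^{c_1(X)/2}\hat A(X)$, the integer given by Theorem \ref{thm_mayer} is
\[ 2^{v-1+e}\int_Xe^{z/2}\hat A(X)=2^{v-1+e}\int_Xe^{\xi/2}\,\mathrm{Td}(X)
=\frac{2^{v-1}}{e!}\prod_{k=1}^e(2k-2g+1), \]
by Lemma \ref{lem_hilb} with $n=1/2$. The product is odd, so this number has $2$-adic valuation $-1$. This is a contradiction, and the first assertion is proved.

For the second, let $e$ be the least integer greater than $g/2+\log_2(g+1)$. If $e>g$, then $\gamma(g)\le g+1\le e$ by Riemann--Roch. If $e\le g$, then $\alpha(e)\le\log_2(e+1)\le\log_2(g+1)$, and the first assertion applies. \qed

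\subsection*{Proof of Corollary \ref{cor_exact}}
The first row is Theorem \ref{thm_even}(1). For the upper bounds in the next three rows, apply Theorem \ref{thm_upper} with $e=2^j$, for which $2e-2\alpha(e)=2^{j+1}-2$. For the last row take $e=2^i+2^j$, for which $2e-2\alpha(e)=g+1$.

The lower bound in the second row is $\gamma(g)\ge b(g)$, and in the third it is Theorem \ref{thm_even}(2). In the last two rows, $(g+1)/4$ equals $2^{j-1}-1$ and $2^{i-1}+2^{j-1}-1$ respectively. Each is an odd integer greater than $1$, so Theorem \ref{thm_odd} applies. \qed

\appendix
\section{}\label{appendix}

Real curves without real points are the orientation double covers of closed non-orientable surfaces with a conformal structure. Theorem \ref{thm_upper} extends to them with a small loss.

\begin{prop}\label{prop_empty}
Every real curve $C$ of genus $g\ge1$ satisfies
\[ \gon(C)\le\gamma(g+1)\le\tfrac{g+3}2+\log_2(g+2). \]
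\end{prop}

\begin{proof}
Glue one pair of conjugate points of $C$, and smooth the node with $\tau_z>0$. The resulting curves have genus $g+1$ and have real points. Apply Lemma \ref{lem_limit} and Theorem \ref{thm_upper}.
\end{proof}

Let $\Sigma$ be a closed non-orientable Riemannian surface whose orientation double cover has genus $g\geq1$. Let $\lambda_1$ be the first positive eigenvalue of its Laplacian. Karpukhin \cite{Ka} proved that $\lambda_1\operatorname{Area}(\Sigma)\le16\pi\lfloor(g+3)/2\rfloor$. Combining the balancing argument of Hersch \cite{He} with Proposition \ref{prop_empty} halves the leading term.

\begin{cor}
$\lambda_1\operatorname{Area}(\Sigma)\le4\pi(g+3)+8\pi\log_2(g+2)$.
\end{cor}

\begin{proof}
The double cover is a real curve $C$. Let $f$ be a real function on $C$ of degree $d=\gon(C)$. Compose $f$ with the map that folds $\bP^1(\bC)=S^2$ along $\bP^1(\bR)$ onto a closed hemisphere. The composite descends to a Lipschitz map $\psi:\Sigma\to S^2$. This map is conformal almost everywhere, and it covers almost every point of the hemisphere $d$ times.

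The push-forward of the area measure has no atoms. By Hersch's lemma, there is a M\"obius transformation $T$ such that the three coordinates of $T\circ\psi$ have mean zero. Their squares sum to $1$. Their Dirichlet energies sum to twice the area covered by $T\circ\psi$, counted with multiplicity, and this area is at most $4\pi d$. Using them as test functions gives $\lambda_1\operatorname{Area}(\Sigma)\le8\pi d$.
\end{proof}

\end{document}
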